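\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\title{Active Learning and the Capacity to Overfit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the distribution-free minimax label complexity of active classification under a general margin condition, for every class of classifiers and for every symmetric convex class of regression functions containing the constant $1$. In both cases it is governed by one quantity: the number of points on which the class can fit labels that have been flipped at random at a given rate. For classes of classifiers this closes, class by class, the gap between the bounds of Hanneke and Yang. For regression functions it takes the plug-in theory from H\"older balls to arbitrary function spaces, and gives the minimax rates over Sobolev and kernel balls, which have a phase transition that H\"older balls lack.
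\end{abstract}

\noindent\textbf{Keywords:} active learning, label complexity, minimax rates, margin condition, abstention.

\section{Introduction}

Consider a random pair $(X,Y)$ with values in $S\times\{-1,1\}$. Write $\Pi$ for the law of $X$ and $\eta(x)=\E(Y|X=x)$. The error probability of a classifier $g:S\to\{-1,1\}$ exceeds the smallest possible one by the \emph{excess risk}
\[
\Ex(g)=\int|\eta|\,\I\{g\eta<0\}\,d\Pi .
\]
An active learner gets unlabeled observations for free and decides, one at a time, which of them to label. The \emph{label complexity} is the number of labels needed to bring the excess risk below $\eps$. It depends on two kinds of prior information: a model $\F$ known to contain $\eta$, and a margin condition
\begin{equation}\label{margin}
\Pi(|\eta|\le t)\le\psi(t),\qquad 0<t\le1 .
\end{equation}
Tsybakov's condition is $\psi(t)=\min(1,Bt^\gamma)$. Massart's is $\psi(t)=\I\{t\ge t_0\}$, and $t_0=1$ is the noiseless case. The basic problem of the theory is to compute the label complexity from $\F$ and $\psi$.

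One line of work solves it for particular smoothness models. Castro and Nowak \cite{CN} treated smooth decision boundaries. Minsker \cite{M} treated $\beta$-H\"older regression functions on $[0,1]^d$ with a regular marginal. For $\beta\le1$ and $\beta\gamma\le d$ he obtained the rate $N^{-\beta(1+\gamma)/(2\beta+d-\beta\gamma)}$ with $N$ labels, up to logarithms, using plug-in classifiers and confidence bands. Locatelli, Carpentier and Kpotufe \cite{LCK} removed the extra assumption that these bands required, and found the rate $N^{-\beta(1+\gamma)/(2\beta+d)}$ for unrestricted marginals. These arguments rest on the local structure of H\"older functions. For general classes of regression functions, the upper bounds in \cite{HY19,ZN,GASS} involve a disagreement coefficient or an eluder dimension, and are not known to be sharp for a given class.

A second line of work assumes only that the Bayes classifier belongs to a class $H$. Here the central results are those of Hanneke and Yang \cite{HY}, stated in terms of the VC dimension $V$ and the star number $\mathfrak s$. Their bounds match when the noise is high, but can differ by a factor of order $V$ when it is low. Without noise, for instance, they place the label complexity between $\max\{V,\min(\mathfrak s,1/\eps)\}$ and $\min(\mathfrak s,V/\eps)$, up to logarithms. They also show that both ends occur, so the gap cannot be closed without a new complexity measure. In a nonparametric problem the role of $V$ is played by a power of $1/\eps$, and such a gap leaves even the exponent of the rate undetermined. Very recently, Jiang \cite{J} found the minimax risk of every binary class for passive prediction with an option to abstain. That result is the closest relative of the noiseless case below.

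This paper gives a single answer for both lines. Take $m$ points with labels $\pm t$, flip each label with probability $p$, and fit the result by least squares over $\F$. Let $D_\F(t,p)$ be the largest $m$ for which the points and labels can be chosen so that the expected mean squared residual is at most $pt^2/2$. We prove that the minimax label complexity, over all marginals, is
\begin{equation}\label{formula}
\Gamma(\F,\psi,\eps)=\sup\left\{\frac{D_\F(t,p)}{t^2}:\ 0<t\le1,\ 0<p\le\tfrac12,\ p\,t\,\psi(t)\ge\eps\right\},
\end{equation}
up to logarithmic factors in the number of labels, in $\eps$ and in the radius of $\F$. This holds for every class of classifiers, and for every symmetric convex $\F$ that contains the constant $1$ (provided, in the second case, that $\psi(1/8)>0$). No entropy, disagreement or density condition is imposed.

The formula has a simple reading. Spread mass $\psi(t)$ over $m$ points where $|\eta|=t$, and hide sign changes among them at rate $p$. Inspecting a point takes $t^{-2}$ labels, and missing the changes costs $pt\psi(t)$. The theorem says that this is the only obstruction to active learning.

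The formula is also computable. Over a ball of the Sobolev space $W^{\beta,\kappa}([0,1]^d)$ with $\beta'=\beta-d/\kappa>0$, it gives under Tsybakov's condition the rate $N^{-r}$, where
\begin{equation}\label{sobrate}
r=\min\left\{\frac{\beta(1+\gamma)}{2\beta+d},\ \frac{\beta'(1+\gamma)+d}{2\beta'+d}\right\}.
\end{equation}
The first term is the H\"older exponent of \cite{LCK}. The second takes over for large $\gamma$.

Section \ref{prelim} fixes the framework and describes the learning algorithm informally. Section \ref{main} contains the lower bounds, the upper bounds and the examples. The appendices give the computations for the examples and treat two variants of the sampling protocol.

\section{Preliminaries}\label{prelim}

We use the following protocol.
\begin{enumerate}
\item The learner knows $\Pi$ and has an unlimited i.i.d.\ pool of points drawn from it.
\item At each of at most $N$ steps it selects a point $x$ of the pool, possibly one selected before, and receives a label with mean $\eta(x)$, conditionally independent of the past.
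\end{enumerate}
Condition \eqref{margin} requires most of the mass to lie where classification is easy, so the model must leave room for such mass. We therefore adjoin to $S$ an \emph{easy point} $*$ with $\eta(*)=1$, and every classifier assigns $+1$ to it. For classes of classifiers, neither the easy point nor repeated labeling is essential; see Appendix \ref{protocol}. As in \cite{HY}, all random quantities that occur are assumed measurable. The letters $c,C$ denote positive absolute constants that may change from line to line, $\|\cdot\|$ and $\dist$ are Euclidean, and products of vectors are taken coordinatewise.

\begin{definition}
Let $\F$ be a class of real functions on $S$, and let $\psi:(0,1]\to[0,1]$ be nondecreasing with $\psi(1)=1$. The class $\mathcal P(\F,\psi)$ consists of the distributions on $(S\cup\{*\})\times\{-1,1\}$ that satisfy \eqref{margin} and whose regression function agrees $\Pi$-a.e.\ on $S$ with an element of $\F$. A learner is \emph{$\eps$-accurate} if $\E\,\Ex(\hat g)\le\eps$ for every distribution in this class.
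\end{definition}

\begin{definition}
A \emph{classifier model} is a class $\F_H=\{f:S\to\R:\ fh\ge0\text{ for some }h\in H\}$, where $H$ is a set of at least two classifiers. A \emph{ball} is a convex class $\F$ with $\F=-\F$ and $1\in\F$.
\end{definition}

Thus $\eta\in\F_H$ says that $H$ contains a Bayes classifier. Balls need not be bounded, so linear spaces and balls of seminorms are included.

\begin{definition}\label{overfit}
A class $\F$ \emph{overfits} the points $x_1,\dots,x_m\in S$, not necessarily distinct, at level $t>0$ and rate $p\in(0,1/2]$ if for some $y\in\{-1,1\}^m$
\begin{equation}\label{fit}
\E\inf_{f\in\F}\sum_{i=1}^m\big(f(x_i)-ty_i(1-2\delta_i)\big)^2\le\frac{pmt^2}{2},
\end{equation}
where the $\delta_i$ are independent Bernoulli$(p)$ variables. The supremum of such $m$ is $D_\F(t,p)$, and $\Gamma$ is defined by \eqref{formula}. Empty suprema are $0$.
\end{definition}

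Clearly $D_{\lambda\F}(\lambda t,p)=D_\F(t,p)$. For a classifier model $\lambda\F=\F$, so the level is irrelevant and we write $D_H(p)$. For a multiple of a ball, $D_\F$ is nonincreasing in $t$. For classifier models and balls, $D_\F(t,p)\ge1$ when $t\le1$.

\begin{proposition}\label{basic}
(i) If $\F$ overfits $m$ points and $1\le m'\le m$, then it overfits some $m'$ of them at the same level and rate.

(ii) If $\F$ interpolates on $x_1,\dots,x_m$ every vector obtained from $ty$ by changing at most $\lceil8pm\rceil$ signs, then \eqref{fit} holds.
\end{proposition}

\begin{proof}
For (i), average \eqref{fit} over all subsets of size $m'$. For (ii), let $n=\lceil8pm\rceil$ and $k=\sum\delta_i$, and fit the first $n$ flips. Each remaining flip costs $4t^2$, and $\E(k-n)_+\le\E k(k-1)/n\le pm/8$.
\end{proof}

By (ii), shattered sets are overfitted at every rate, and star sets of size $m$ at rates $p\le1/(8m)$. So $D_H(p)$ captures both parameters of \cite{HY}.

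We often generate the set of flips $W=\{i:\delta_i=1\}$ in two stages, which we call \emph{thinning}. Given $q\in[p,1/2]$, let $T$ contain each index independently with probability $\theta=p/q$, and let $W$ contain each element of $T$ independently with probability $q$. Then $W$ has the right law, and
\begin{equation}\label{thin}
\Pr(i\in T\,|\,W)=\frac{\theta-p}{1-p}\le\theta\qquad\text{for }i\notin W .
\end{equation}
Restricting a fit to $T$ therefore keeps all the flips, but only a fraction $\theta$ of the errors made elsewhere.

\subsection{Learning algorithm}

The learner keeps an active set of points that are still undecided. In each round it labels a sample from this set and deliberately corrupts a fraction $p$ of the responses. To examine a new point $x$, it adds $x$ to the sample with a trial response and refits the model. If the fit refuses to follow the trial response, that response is ruled out.

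By exchangeability, a true response is refused with probability $O(p)$. A false response looks like one more corruption. If the sample is too large to be overfitted, a constant fraction of the corruptions is refused, so each round decides a constant fraction of the active set. This takes the place of the confidence bands of \cite{M}.

Several ingredients are borrowed. Rerunning an abstaining predictor on the set where it abstains is the scheme of \cite{EW,ZC,KLMZ}. Refitting with a trial label appears in \cite{BHLZ} and in conformal prediction \cite{VGS}, and the leave-one-out analysis follows \cite{HLW}. Denoising by repeated requests is due to \cite{K} and was refined in \cite{HY}. The new elements are the injected noise and its link with Definition \ref{overfit}.

\subsection{Comparison of classifiers}

Two classifiers can be compared cheaply on the set where they differ, an idea used in \cite{BHV}.

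\begin{proposition}\label{select}
Let $g_1,\dots,g_r$ be classifiers and $u,\alpha\in(0,1]$. With $r^2\lceil8u^{-2}\log(2r^2/\alpha)\rceil$ labels, and without knowing $\psi$, one can select $\hat g$ among them so that, with probability at least $1-\alpha$,
\[
\Ex(\hat g)\le6\min_i\Ex(g_i)+2u\psi(u).
\]
\end{proposition}

\begin{proof}
Write $e_i=\Ex(g_i)$. Then $e_i-e_j=-\Pi(g_i\ne g_j)\,\E[g_i(X)Y\,|\,g_i(X)\ne g_j(X)]$ and $\Pi(g_i\ne g_j)\le\psi(u)+(e_i+e_j)/u$. By Hoeffding's inequality the budget suffices to estimate all these conditional expectations to within $u/2$, with probability $1-\alpha$. This gives estimates $\Delta_{ij}$ of $e_i-e_j$ with error at most $(u\psi(u)+e_i+e_j)/2$. Select the index $i$ that minimizes $\max_j\Delta_{ij}$. If $e_k$ is the smallest excess risk, then
\[
\tfrac12e_i-\tfrac32e_k-\tfrac12u\psi(u)\le\Delta_{ik}\le\max_j\Delta_{kj}\le\tfrac32e_k+\tfrac12u\psi(u).\qedhere
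\]
\end{proof}

\section{Main results}\label{main}

Throughout this section $N\ge2$, $0<\eps\le1/2$ and $\ell=\log(N/\eps)$.

\subsection{Minimax lower bounds}

\begin{theorem}\label{lower}
Suppose that some learner with $N$ labels is $\eps$-accurate on $\mathcal P(\F,\psi)$.

(a) If $\F$ is a classifier model, then $\Gamma(\F,\psi,C\eps)\le C\ell N$.

(b) If $\F$ is a ball and $\psi(1/8)>0$, then $\Gamma\big(\F/L,\psi,C\eps/\psi(1/8)\big)\le LN$, where $L=C\ell^2$.
\end{theorem}

The difficulty is that the fit in \eqref{fit} is only approximate. Its errors depend on the flips, and an adaptive learner could read them as directions to the flips. In (a) we suppress these errors by thinning. In (b) we first make them linear in $\delta$.

\begin{proof}[Proof of (a)]
Let $\F_H$ overfit $x_1,\dots,x_m$ at rate $p$ with signs $y$, and let $t\le1$ satisfy $pt\psi(t)\ge C\eps$. We must show that $m/t^2\le C\ell N$. For a set of flips $W$, let $h_W\in H$ have the fewest disagreements with the flipped labels, and put $U=\{i:h_W(x_i)\ne y_i\}$. Each disagreement costs at least $t^2$ in \eqref{fit}, so
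\begin{equation}\label{UW}
\E|U\triangle W|\le pm/2 .
\end{equation}

\emph{Step 1: we may assume $p\le10^{-3}$.} Suppose $p>10^{-3}$. By \eqref{UW}, $|U\triangle W|\le3pm/4$ with probability at least $1/3$. A fixed set is this close to $W$ with probability at most $e^{-p^2m/8}$. Hence $H$ has at least $e^{p^2m/8}/3$ traces on the points, and by the Sauer--Shelah lemma it shatters at least $cm$ points. (For bounded $m$, use that $H$ shatters one point.) A shattered set is overfitted at rate $10^{-3}$, and passing to it changes $m$ and $p$ only by constant factors.

\emph{Step 2: the hypotheses.} Generate $W$ by thinning, with $\theta=1/(2\log(1/p))$ and $q=p/\theta$. Put $\lambda=\log(1/q)$ and $r=e^3q$. Then $\theta\lambda\le1/2$, $\theta(\lambda+1)\le1$ and $r\le1/2$. For $U_T=U\cap T$, \eqref{UW} and \eqref{thin} give
\begin{equation}\label{UT}
\E|U_T|\ge pm/2,\qquad\lambda\,\E|U_T\setminus W|\le pm/4 .
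\end{equation}
Condition on a nonempty $T$, and write $\E_T$ for the conditional expectation. Give mass $\psi(t)/|T|$ to each $x_i$, $i\in T$, and the rest to $*$. Let $\eta=th_W$ on $S$. These distributions lie in $\mathcal P(\F_H,\psi)$. If $\hat U=\{i\in T:\hat g(x_i)\ne y_i\}$, accuracy implies
\begin{equation}\label{acc}
\E_T|\hat U\triangle U_T|\le\frac{\eps|T|}{t\psi(t)}\le\frac{p|T|}8 .
\end{equation}

\emph{Step 3: information.} Let $n_0=\lfloor1/(4t^2)\rfloor$. When a point $x$ is requested for the $(n_0+1)$-st time, reveal $h_W(x)$. The learner can then simulate all further labels at $x$. There are at most $4Nt^2$ revelations. Let $P_W$ be the law of the transcript.

For $x\in\{x_i:i\in T\}$ let $y(x)=y_i$, where $i$ is the first index of $T$ with $x_i=x$. Let $Q$ be the law of the transcript when noisy labels at $x$ have mean $ty(x)$, and each revelation equals $-y(x)$ with probability $r$. At most $|U_T|$ points have $h_W(x)\ne y(x)$. Each of them contributes at most $4t^2n_0\le1$ to the divergence through its noisy labels, and at most $\log(1/r)=\lambda-3$ through its revelation. Any other revelation contributes $-\log(1-r)\le2r$. By the chain rule,
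\[
\KL(P_W\|Q)\le(\lambda-2)|U_T|+8rNt^2 .
\]
Under $Q$ the set $\hat U$ is independent of $W$, and $\E_Te^{\lambda|A\cap W|}\le2^{|A|}$ for every fixed $A\subset T$. The Donsker--Varadhan inequality therefore gives
\[
\lambda\E_T|\hat U\cap W|-\E_T|\hat U|\le(\lambda-2)\E_T|U_T|+8rNt^2 .
\]
Since $|\hat U\cap W|\ge|U_T|-|U_T\setminus W|-|\hat U\triangle U_T|$ and $|\hat U|\le|U_T|+|\hat U\triangle U_T|$, we obtain
\[
\E_T|U_T|-\lambda\E_T|U_T\setminus W|\le(\lambda+1)\E_T|\hat U\triangle U_T|+8rNt^2 .
\]
This is trivially true for empty $T$. Average over $T$ and use \eqref{UT} and \eqref{acc} to get $pm/4\le pm/8+8rNt^2$. Thus $m/t^2\le128e^3N\log(1/p)$, and $p\ge\eps$ finishes the proof.
\end{proof}

The next proposition adapts to biased coins the argument behind Pisier's bound on the Rademacher projection \cite[Chapter 2]{P}.

\begin{proposition}\label{linear}
Let $K\subset\R^m$ be closed, convex and symmetric, and let $\Phi:\{0,1\}^m\to K$. Put $\zeta_i=\delta_i-p$, write $\Phi(\delta)=\sum_A\Phi_A\prod_{i\in A}\zeta_i$, and let $g_i=\Phi_{\{i\}}$. For every integer $n\ge1$ and every $\lambda\in[-1,1]^m$,
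\[
\E\dist^2\Big(\sum_i\lambda_i\zeta_ig_i,\ 8n^2K\Big)\le(8n^22^{-n})^2\,\E\|\Phi\|^2 .
\]
\end{proposition}

\begin{proof}
Let $T_\rho\Phi(\delta)$ be the mean of $\Phi$ after each coordinate of $\delta$ is resampled with probability $1-\rho$. It lies in $K$, and $T_\rho$ multiplies the terms of degree $j$ by $\rho^j$. Markov's inequality for polynomials gives $|P'(0)|\le4n^2\max_{[0,1/2]}|P|$ when $\deg P\le n$. By the Hahn--Banach theorem there is a signed measure $\mu$ on $[0,1/2]$, of total variation at most $4n^2$, with $\int\rho^jd\mu=\I\{j=1\}$ for $0\le j\le n$.

The function $\int T_\rho\Phi\,d\mu(\rho)$ takes values in $4n^2K$. It differs from $\sum\zeta_ig_i$ by the terms of degree above $n$, each multiplied by a number of modulus at most $4n^22^{-n}$. By orthogonality, the $L_2$ norm of the difference is at most $4n^22^{-n}(\E\|\Phi\|^2)^{1/2}$.

Let $\zeta'$ be an independent copy of $\zeta$. The claimed bound follows for $\sum(\zeta_i-\zeta_i')g_i$. It extends to $\sum\lambda_i(\zeta_i-\zeta_i')g_i$, first for $\lambda\in\{-1,1\}^m$ by symmetry and then for all $\lambda$ by convexity. Jensen's inequality removes $\zeta'$.
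\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
Let $n=\lceil C\ell\rceil\ge640$ and $L=128n^2$. Levels above $1/8$ can be replaced by $1/8$, at the cost of a factor $\psi(1/8)/8$ in the constraint of \eqref{formula}. It therefore suffices to derive a contradiction from the following: $\F/L$ overfits $x_1,\dots,x_m$ at a level $s\le1/8$ and rate $p$, with
\[
ps\psi(s)>4\eps,\qquad m/s^2>LN .
\]
By Proposition \ref{basic}(i) we may assume $m\le2LN$.

\emph{Step 1: a linear family.} Let $K$ be the closure of $\{(f(x_i)/(Ls))_{i\le m}:f\in\F\}$, and let $\Phi(\delta)$ be the projection of $y(1-2\delta)$ onto $K$. Then $\|\Phi\|^2\le m$ and $\E\|\Phi-y(1-2\delta)\|^2\le pm/2$. Keep only the terms of degree one and use $\E\zeta_i^2\ge p/2$. With $e_i$ the coordinate vectors, this gives
\[
\sum_i\|g_i+2y_ie_i\|^2\le m .
\]
So the $i$-th coordinate $g_{ii}$ of $g_i$ satisfies $|g_{ii}|\ge2-\sqrt2>1/2$ for all $i$ in a set $T_0$ of at least $m/2$ indices. For $i\in T_0$ put $\lambda_i=-1/(2g_{ii})$ and $a_i=4\lambda_ig_i$. The coordinates of these vectors satisfy $a_{ii}=-2$ and $\sum_{i\in T_0}\sum_{j\ne i}a_{ij}^2\le16m$.

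Keep each index of $T_0$ with probability $\theta=1/(64n)$. Then delete every kept $j$ for which the sum of $a_{ij}^2$ over the other kept $i$ exceeds $1/n$. The expected number of survivors is at least $\theta m/2-16n\theta^2m=m/(256n)$. Hence there is a set $T$ with
\begin{equation}\label{col}
|T|\ge\frac m{256n}\ge320s^2N,\qquad\sum_{i\in T\setminus\{j\}}a_{ij}^2\le\frac1n\quad(j\in T).
\end{equation}
The points $x_j$, $j\in T$, are distinct, because $x_i=x_j$ would force $a_{ij}=a_{ii}$.

\emph{Step 2: the hypotheses.} Let $\tau=2s\le1/4$. For $\delta\in\{0,1\}^T$ and $j\in T$ define
\[
v_j^\delta=\tau\Big(1-2p+\sum_{i\in T}\zeta_ia_{ij}\Big)=\tau(1-2\delta_j+\chi_j),\qquad\chi_j=\sum_{i\in T\setminus\{j\}}\zeta_ia_{ij}.
\]
Apply Proposition \ref{linear} with $\lambda_i=0$ outside $T$, and put $\xi=8n^22^{-n}\sqrt m$. The constant $\tau(1-2p)$ lies in $\F/4$, and $4\tau\cdot8n^2/(Ls)=1/2$. So there are $f^\delta\in\F$ such that $\Delta(\delta)=\max_{j\in T}|f^\delta(x_j)-v_j^\delta|$ has $\E\Delta\le2\xi$.

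Call $\delta$ \emph{good} if $\Delta\le\tau/4$ and $|\chi_j|\le1/4$ for all $j\in T$. By \eqref{col} and the inequalities of Hoeffding and Markov, $\delta$ fails to be good with probability at most $2me^{-n/8}+8\xi/\tau$. Since $p,\tau\ge\eps$ and $m\le256n^2N$, a large enough constant in the definition of $n$ ensures
\begin{equation}\label{tiny}
\Pr(\delta\text{ is not good})+N\xi\le p/4 .
\end{equation}
Give mass $\psi(s)/|T|$ to each $x_j$, $j\in T$, and the rest to $*$. For good $\delta$, the number $f^\delta(x_j)$ has sign $1-2\delta_j$ and modulus in $[s,3s]$. Hence $\eta=f^\delta$ defines a member of $\mathcal P(\F,\psi)$.

\emph{Step 3: testing.} First let labels have means $v_j^\delta$, truncated to $[-1/2,1/2]$. The truncation has no effect for good $\delta$. Let $P_\delta$ be the law of the transcript and $N_j$ the number of requests at $x_j$. If $\delta_i=0$, then $\KL(P_\delta\|P_{\delta+e_i})\le2\tau^2\sum_ja_{ij}^2\E_\delta N_j$. By \eqref{col} the sum over $i$ is at most $10\tau^2N$. The inequalities of Pinsker and Cauchy--Schwarz give, for every $\delta$,
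\[
\sum_{i:\delta_i=0}\mathrm{TV}(P_\delta,P_{\delta+e_i})\le\sqrt{20s^2N|T|}\le|T|/4 .
\]
The prior weight of $\delta+e_i$ is $p/(1-p)\le1$ times that of $\delta$. Pairing these hypotheses, we find that the expected number of $i\in T$ with $\hat g(x_i)\ne1-2\delta_i$ is at least
\[
\frac p{1-p}\,\E\sum_{i:\delta_i=0}\big(1-\mathrm{TV}(P_\delta,P_{\delta+e_i})\big)\ge\frac p{1-p}\Big((1-p)|T|-\frac{|T|}4\Big)\ge\frac{p|T|}2 .
\]
For good $\delta$, replacing $v^\delta$ by $f^\delta$ changes the law of the transcript by at most $N\Delta/2$ in total variation. By \eqref{tiny}, there is a good $\delta$ for which the expected fraction of errors under $f^\delta$ is at least $p/4$. The expected excess risk is then at least $ps\psi(s)/4>\eps$, a contradiction.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}\label{upper}
There is an absolute constant $C_0$ with the following property. If $\F$ is a classifier model or a ball, and
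\[
N\ge C_0\ell^4\,\Gamma\Big(C_0\F,\psi,\frac{\eps}{C_0\ell}\Big),
\]
then some learner with $N$ labels is $\eps$-accurate on $\mathcal P(\F,\psi)$.
\end{theorem}

We first analyze a single round, starting with classifier models and noiseless labels. Fix an empirical risk minimizer over $H$ that does not depend on the order of its input. Given $m-1$ labeled points, flip each label independently with probability $p$. For $x\in S$ and $b=\pm1$, let $\hat h_{x,b}$ be the minimizer on the flipped sample together with $(x,b)$. The rule is:
\begin{equation}\label{rule}
\text{predict $b$ at $x$ if }\hat h_{x,-b}(x)=b;\quad\text{abstain if there is no such $b$.}
\end{equation}
At most one $b$ qualifies. Indeed, if $b$ does, then on the flipped sample the best classifier with value $b$ at $x$ is strictly better than the best one with value $-b$.

\begin{proposition}\label{weakH}
Let the $m-1$ sample points and $x$ be i.i.d., and let the sample be labeled by some $h\in H$. Rule \eqref{rule} predicts $-h(x)$ with probability at most $2p$. If $pm>4qD_H(q)$ for some $q\in[32p,1/2]$, it predicts $h(x)$ with probability at least $1/16$.
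\end{proposition}

\begin{proof}
Put $x_m=x$, flip its label with probability $p$ as well, and let $\hat h$ be the minimizer on all $m$ points. Let $A$ be the number of flipped points where $\hat h=h$, and $B$ the number of unflipped points where $\hat h\ne h$. Then $A+B$ is the empirical error of $\hat h$, so it is at most the number of flips. By exchangeability, the rule predicts $-h(x)$ with probability $\E B/((1-p)m)\le2p$, and $h(x)$ with probability $\E A/(pm)$.

Now fix the points and suppose $\E A\le pm/16$. Generate the flips by thinning with $\theta=p/q\le1/32$, and let $M$ be the number of indices in $T$ where $\hat h$ disagrees with the corrupted label. By \eqref{thin}, $\E M\le\E A+\theta\E B\le3pm/32$, so $\E(q|T|/8-M)\ge pm/32$. Hence some $T$ satisfies
\[
\E(M\,|\,T)\le q|T|/8-pm/32 .
\]
This forces $|T|\ge pm/(4q)>D_H(q)$. But $\hat h$ has squared error $4M$ on $T$, so these points are overfitted at rate $q$, a contradiction.
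\end{proof}

For a ball, the noise in the labels cannot be removed, and least squares over $\F$ could turn it into large errors at some points. We therefore project onto a larger convex set, which contains the noisy data but still cannot fit sparse spikes.

\begin{proposition}\label{weakF}
Let $\F$ be a ball, $\eta\in\F$, $a\in\R$, $0<t\le1$, $0<q\le1/2$ and $m=2^{21}D_{129\F}(t,q)<\infty$. Draw $m-1$ points from any distribution and label each of them $n=\lceil Ct^{-2}\log(m/q)\rceil$ times. From these data one can build a rule that, at each $x$, either abstains or makes one of the assertions
\[
\eta(x)<a+2t,\qquad\eta(x)>a-2t .
\]
At an independent point from the same distribution, it makes an assertion with probability at least $2^{-17}$, and a false assertion with probability at most $q$.
\end{proposition}

\begin{proof}
Put $p=2^{-20}q$ and $D=D_{129\F}(t,q)$, so that $pm=2qD$.

\emph{Step 1: the convex set.} Fix $x_1,\dots,x_m$. For $T\subset\{1,\dots,m\}$ let $K_T$ be the closure of $\{(f(x_i))_{i\in T}:f\in\F\}$, regarded as a subset of $\R^m$. For $w\in\{-1,0,1\}^m$ supported in $T$, write $tw=\pi+b_T(w)$, where $\pi$ is the projection of $tw$ onto $64K_T$. The maximum of $\langle b_T(w),\cdot\rangle$ over $64K_T$ is $\langle b_T(w),\pi\rangle$, which lies in $[0,t^2\|w\|^2/4]$. Thus
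\begin{equation}\label{cert}
\|b_T(w)\|\le t\|w\|,\qquad\langle b_T(w),tw\rangle\ge\|b_T(w)\|^2,\qquad\sup_{v\in K_T}|\langle b_T(w),v\rangle|\le\frac{t^2\|w\|^2}{256}.
\end{equation}
Let $\bar p=2p(1-p)$ and $\theta=\bar p/(2q(1-q))\in[p/q,2p/q]$. Given $w$, let $T$ consist of the support of $w$ and of each other index, independently, with probability $(\theta-\bar p)/(1-\bar p)\le\theta$. Define $b(w)=\E[b_T(w)\,|\,w]$ and
\[
\mathcal C=\big\{v\in\R^m:\ |\langle b(w),v\rangle|\le t^2\|w\|^2/128\ \text{ for all }w\in\{-1,0,1\}^m\big\}.
\]
This set is closed and convex, and its construction commutes with permutations of the points.

Suppose $w$ is the difference of two independent Bernoulli$(p)$ vectors. Then $T$ contains each index with probability $\theta$, and given $T$ the vector $w$ is distributed as the difference of two independent Bernoulli$(q)$ vectors $\epsilon,\epsilon'$ on $T$. Since $t(1-2\epsilon)=t(1-2q)-2t(\epsilon-q)$ and $1\in\F$, Jensen's inequality gives
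\[
\E\big[\|b_T(w)\|^2\,\big|\,T\big]\ge\E_\epsilon\dist^2\big(t(\epsilon-q),64K_T\big)\ge\tfrac14\,\E_\epsilon\dist^2\big(t(1-2\epsilon),129K_T\big).
\]
If $|T|>D$, the right side exceeds $q|T|t^2/8$. With \eqref{cert} this yields
\begin{equation}\label{corr}
\E\langle b(w),tw\rangle\ge\frac{qt^2}8(\theta m-D)\ge\frac{pmt^2}{16}.
\end{equation}

\emph{Step 2: the rule.} Let $Z_i$ be the average label at $x_i$. Put $\sigma_i=1$ if $Z_i\le a$ and $\sigma_i=-1$ otherwise. Corrupt $Z_i$ to $Z_i+t\sigma_i\delta_i$, with independent Bernoulli$(p)$ variables $\delta_i$. Given $x$, form $\mathcal C$ with $x_m=x$. Append a trial value $z$ to the $m-1$ corrupted responses, subtract from this vector its projection onto $\mathcal C$, and let $\phi(z)$ be the last coordinate of the residual. The map from a vector to its residual is monotone and $1$-Lipschitz, so $\phi$ is nondecreasing and $1$-Lipschitz.

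Assert $\eta(x)<a+2t$ if $\phi(a+t)>2^{-9}t$. Failing that, assert $\eta(x)>a-2t$ if $\phi(a-t)<-2^{-9}t$. Otherwise abstain.

For the analysis, generate $Z_m,\sigma_m,\delta_m$ at $x$ too. Let $\rho$ be the residual of $Z+t\sigma\delta$. Let $\Omega$ be the event that $Z\in\mathcal C$ and $|Z_i-\eta(x_i)|\le t$ for all $i$. There are at most $(2m)^j$ vectors $w$ with $j$ nonzero entries. By \eqref{cert} and Hoeffding's inequality, $Z$ violates the constraint of any one of them with probability at most $2\exp(-2^{-17}nt^2j)$. So $\Pr(\Omega)\ge1-p$ by the choice of $n$. The event $\Omega$ is independent of $\delta$, and on it $\|\rho\|^2\le t^2\sum\delta_i$.

\emph{Step 3: spikes leave large residuals.} Fix the points and $Z\in\mathcal C$. Let $\delta'$ be an independent copy of $\delta$, let $\rho'$ be the corresponding residual, and put $w=\sigma(\delta-\delta')$. The vector $tw-(\rho-\rho')$ is a difference of two elements of $\mathcal C$, and $\E\|w\|^2\le2pm$. Draw $T$ from $w$ as in Step 1. Then \eqref{corr} gives
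\[
\E\langle b_T(w),\rho-\rho'\rangle=\E\langle b(w),\rho-\rho'\rangle\ge pmt^2/32 .
\]
Let $M=\E\sum_i\delta_i\rho_i^2$. Since $\Pr(i\in T\,|\,\delta,\delta')\le\delta_i+\delta_i'+\theta$, we have $\E\sum_{i\in T}\rho_i^2\le M+(p+\theta)pmt^2$, and likewise for $\rho'$. By \eqref{cert} and the Cauchy--Schwarz inequality,
\[
\frac{pmt^2}{32}\le2\sqrt{2pmt^2}\,\sqrt{M+(p+\theta)pmt^2}.
\]
As $p+\theta\le2^{-14}$, it follows that $M\ge2^{-14}pmt^2$.

\emph{Step 4: conclusion.} Put $V_0=\sigma_m\phi(Z_m)$ and $V_1=\sigma_m\phi(Z_m+t\sigma_m)$. These variables do not depend on $\delta_m$. They satisfy $V_0\le V_1\le V_0+t$ and $\sigma_m\rho_m=V_{\delta_m}$. By exchangeability and Steps 2 and 3,
\[
\E V_0^2\I_\Omega\le2pt^2,\qquad\E V_1^2\I_\Omega\ge2^{-15}t^2 .
\]
On $\Omega$, a false assertion implies $|V_0|>2^{-9}t$, because $\phi$ is monotone. Its probability is therefore at most $p+2^{19}p\le q$.

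Monotonicity also shows that an assertion is made whenever $V_1>2^{-9}t$. Finally,
\[
V_1^2\le2^{-18}t^2+2V_0^2+2t^2\,\I\{V_1>2^{-9}t\}.
\]
Taking expectations on $\Omega$ gives $\Pr(V_1>2^{-9}t)\ge2^{-17}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put
\[
\eps_1=\frac{2^{20}\eps}{C_0\ell},\qquad\ell_1=\log\frac N{\eps_1},\qquad G=\Gamma(1032\F,\psi,2^{-20}\eps_1).
\]
We construct a learner with at most $C\ell_1^4G$ labels and expected excess risk at most $C\ell_1\eps_1$, where $C$ does not depend on $C_0$. Since $\ell_1\le(2+\log C_0)\ell$, this proves the theorem for large $C_0$. We may assume $\eps_1\le1/2$ and $G\le N$.

Let $u$ be the largest number $2^{-i}$ with $u\psi(u)<2\eps_1$. Then $\eps_1\le u\le1/2$. Call $s=1,1/2,\dots,2u$ the \emph{scales}. There are at most $2\ell_1$ of them, and each has $s\psi(s)\ge2\eps_1$. For every scale $s$ and every $q\le1/2$,
\begin{equation}\label{DG}
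qs\psi(s)\ge2^{-20}\eps_1\quad\Longrightarrow\quad1\le D_{1032\F}(s,q)\le s^2G .
\end{equation}

\medskip\noindent\textbf{Balls.} Given a set $A$, apply Proposition \ref{weakF} to $\Pi(\cdot|A)$, then to the part of $A$ where the rule abstained, and so on, $\lceil2^{17}\log(1/q)\rceil$ times. Make an arbitrary assertion on what is left. In each round the expected undecided mass shrinks by a factor $1-2^{-17}$. So every point of $A$ receives an assertion, and the false ones have expected mass at most $2^{18}q\,\Pi(A)$.

Start with $A_1=S$. At scale $s$, run this procedure on $A_s$ twice, with $a=s/4$ and with $a=-s/4$, taking
\[
t=s/8,\qquad q=2^{-20}\eps_1/(s\psi(s)).
\]
The first run asserts $\eta<s/2$ or $\eta>0$, and the second asserts $\eta<0$ or $\eta>-s/2$. If a sign has been asserted at $x$, give $x$ that label, breaking conflicts arbitrarily. The other points form $A_{s/2}$. Label the final set $A_u$ arbitrarily.

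A point of $A_s$ with no earlier false assertion has $|\eta|\le s$. We claim that the points receiving a false assertion at scale $s$ have expected mass at most $\eps_1/s$. By induction,
\[
\E\Pi(A_s)\le\psi(s)+\sum_{s'>s}\eps_1/s'\le2\psi(s),
\]
so that mass is at most $2^{19}q\cdot2\psi(s)=\eps_1/s$, as claimed. A point whose first false assertion occurs at scale $s$ has $|\eta|\le s$. A point with no false assertion is labeled correctly or has $|\eta|\le u$. Hence $\E\,\Ex(\hat g)\le2\ell_1\eps_1+u\psi(u)$.

Since $D_{129\F}(s/8,q)=D_{1032\F}(s,q)$, \eqref{DG} shows that a round uses at most $Cs^2G$ points, with $C\ell_1/s^2$ labels each. There are at most $C\ell_1^2$ rounds, so the total is at most $C\ell_1^3G$.

\medskip\noindent\textbf{Classifier models.} Let $h\in H$ satisfy $h\eta\ge0$. We produce noiseless examples from a marginal weighted roughly by $|\eta|$.

\emph{Screening a point $x$.} For $i=0,1,\dots,\log_2(1/u)$, request $\lceil C4^i\ell_1\rceil$ labels at $x$. If their mean exceeds $2^{-i-1}$ in modulus, accept $x$ with the sign of the mean. Otherwise reject $x$ with probability $1/2$, and continue with probability $1/2$. Reject $x$ if the steps run out.

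Choose $C$ so that the mean at step $i$ deviates from $\eta(x)$ by $2^{-i-1}$ or more with probability at most $1/(100N)$. Step $i$ is reached with probability at most $2^{-i}$, so $x$ is accepted with the label $-h(x)$ with probability at most $1/(50N)$. Every step with $2^{-i}\le|\eta(x)|$ accepts with probability at least $0.99$. Consequently the acceptance probability $a(x)$ and the cost satisfy
\begin{equation}\label{screen}
a(x)\ge\frac{|\eta(x)|}4\ \text{ if }|\eta(x)|\ge u,\qquad\E(\text{labels used at }x)\le\frac{C\ell_1}{\max(|\eta(x)|,u)} .
\end{equation}
Let $d\nu=a\,d\Pi$ on $S$. For now, pretend that every accepted point carries the label $h(x)$.

\emph{One run.} Let $A_0=S$ and $w_j=(63/64)^j$. Perform round $j=0,1,\dots$ as long as $w_j\ge2\eps_1$. In round $j$ put $M_s=\min(s\psi(s),w_j)$ for each scale $s$, and
\[
p_j=\frac{\eps_1}{32w_j},\qquad m_j=\Big\lceil128\,w_jG\min_s\frac{s^2}{M_s}\Big\rceil,\qquad n_j=\lceil2m_j/w_j\rceil .
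\]
Draw $n_j$ points from $\Pi$ and screen those in $A_j$. Given their number, the accepted points are i.i.d.\ from $\nu(\cdot|A_j)$. Apply rule \eqref{rule} to them with $p=p_j$. Adopt its predictions on $A_j$, and let $A_{j+1}$ be the part of $A_j$ where it abstains. Label the last active set arbitrarily.

\emph{Risk.} For each scale, $q_s=\eps_1/M_s$ lies in $[32p_j,1/2]$, and \eqref{DG} gives $1\le D_H(q_s)\le s^2G$. Hence $p_jm_j\ge4q_sD_H(q_s)$ for the minimizing $s$. If $\nu(A_j)\ge w_j/2$, the number of accepted points is binomial with mean at least $m_j$, so it is at least $m_j$ with probability at least $1/2$. By Proposition \ref{weakH},
\[
\E\nu(A_{j+1})\le\tfrac{31}{32}\E\nu(A_j)+\tfrac1{64}w_j,\qquad\text{and so}\qquad\E\nu(A_j)\le w_j .
\]
The same proposition bounds the expected $\nu$-mass of the wrong predictions in round $j$ by $2p_jw_j=\eps_1/16$. There are at most $C\ell_1$ rounds, and the last active set has expected $\nu$-mass below $2\eps_1$. By \eqref{screen}, $\Ex(\hat g)\le u\psi(u)+4\nu(\hat g\ne h)$, which has expectation at most $C\ell_1\eps_1$.

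\emph{Cost.} Since $s^2G\ge1$ and $M_s\le w_j$, we have $n_j\le CGs^2/M_s$ for every scale $s$. By \eqref{screen}, the part of $A_j$ where $s/2<|\eta|\le s$ has expected $\Pi$-mass at most $\min(\psi(s),8w_j/s)\le8M_s/s$. Its expected cost in round $j$ is at most $n_j(8M_s/s)(C\ell_1/s)\le C\ell_1G$. The set where $|\eta|\le u$ has mass at most $2\eps_1/u\le M_{2u}/u$ and obeys the same bound. Summing over scales and rounds, a run costs at most $C\ell_1^3G$ labels in expectation.

\emph{A fixed budget.} Abort a run, returning an arbitrary classifier, when it is about to exceed five times this bound. It then screens at most $N$ points, so some accepted label is wrong with probability at most $1/50$. By Markov's inequality, with probability at least $1-\frac15-\frac15-\frac1{50}>\frac12$ the actual run finishes with excess risk at most $C\ell_1\eps_1$. Make $\lceil\log_2(1/\eps_1)\rceil$ independent runs and apply Proposition \ref{select} with $\alpha=\eps_1$. Since $u^{-2}\le4G$, the total cost is at most $C\ell_1^4G$, and the expected excess risk is at most $C\ell_1\eps_1$.
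\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item For classifier models, the learner needs only the number $G$ and an empirical risk minimization oracle for $H$. Evaluating its output at a point takes two oracle calls per round.
\item Proposition \ref{select} also provides adaptation. Given $r$ candidate pairs $(\F,\psi)$, run a learner for each with $N/(2r)$ labels and spend the rest on selection. The expected excess risk is at most six times that of the right learner, plus $2u\psi(u)+\alpha$, with $u$ of order $r\sqrt{\log(2r/\alpha)/N}$.
\end{enumerate}

\subsection{Rates for Sobolev and kernel classes}

Let $\psi(t)=\min(1,Bt^\gamma)$ with $B\ge1$ and $\gamma>0$. We say that the minimax rate is $N^{-r}$ if the minimax expected excess risk on $\mathcal P(\F,\psi)$ equals $N^{-r}$ up to powers of $\log N$. The following corollaries are proved in Appendix \ref{examples}.

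\begin{corollary}\label{sob}
Let $\beta$ be a positive integer, $1\le\kappa<\infty$ and $\beta'=\beta-d/\kappa>0$. For a ball of radius at least $1$ in $W^{\beta,\kappa}([0,1]^d)$, the minimax rate is $N^{-r}$ with $r$ given by \eqref{sobrate}.
\end{corollary}

The Sobolev ball has the rate of the H\"older ball exactly when $1+\gamma\le\kappa(2\beta+d)/d$. Beyond this threshold, the hardest instances contain a bounded number of narrow spikes at unknown places.

For a positive semidefinite kernel on $S$, let $\omega(m)$ be the supremum, over all $m$ points, of the smallest eigenvalue of their Gram matrix. Proposition \ref{kerD} expresses $D_\F$ through $\omega$ for every kernel. For polynomial decay it gives the following.

\begin{corollary}\label{ker}
Let $\F=\{c+f:|c|\le1,\ \|f\|_{\mathcal H}\le1\}$, where $\mathcal H$ is the reproducing kernel Hilbert space of a kernel with $\omega(m)\asymp m^{-b}$, $b>0$. The minimax rate is $N^{-r}$ with
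\[
r=\min\left\{\frac{(b+1)(1+\gamma)}{2(b+2)},\ \frac{b(1+\gamma)+2}{2(b+1)}\right\}.
\]
\end{corollary}

\section{Conclusion and open problems}

For classes of classifiers and for balls of regression functions, the distribution-free label complexity is determined by how much sparse label noise the model can absorb. Several questions remain.
\begin{itemize}
\item The logarithmic factors have not been optimized. They cannot all be removed: noiseless thresholds have bounded $\Gamma$ but need about $\log(1/\eps)$ labels.
\item The set $\mathcal C$ in Proposition \ref{weakF} has exponentially many constraints. Can the same label complexity be reached in polynomial time with a regression oracle for $\F$?
\item Our lower bounds are free to choose the marginal. For restricted marginals, such as the regular ones of \cite{M}, Theorem \ref{upper} remains valid but need not be sharp. Convex models without symmetry, such as monotone functions, are also not covered.
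\end{itemize}

\appendix
\section{Computations for the examples}\label{examples}

In this appendix, unspecified constants may depend on the parameters of the model.

\begin{proposition}\label{sobD}
Let $\F$ be as in Corollary \ref{sob}, and put $b=\kappa\beta/d-1$. If $t^\kappa\max(1,pm)\le cm^{-b}$, then $D_\F(t,p)\ge m$. If $D_\F(t,p)\ge m\ge C$, then $t^\kappa\max(1,pm)\le Cm^{-b}$.
\end{proposition}

\begin{proof}
Take $m$ points at mutual distance at least $cm^{-1/d}$, with disjoint smooth bumps of that width around them. The constant $t$ minus $n$ bumps of height $2t$ has norm at most $t+Ctn^{1/\kappa}m^{b/\kappa}$. The first claim follows from Proposition \ref{basic}(ii).

For the second claim we use the following estimate \cite[Chapter 4]{BS}. On a cube $Q$ of side $h$, a function $f$ is within $Ch^{\beta-d/\kappa}|f|_{W^{\beta,\kappa}(Q)}$, in the uniform norm, of a polynomial of degree less than $\beta$. Let $k$ be the dimension of the space of such polynomials, and let $R=20(k+1)$. Choose a dyadic $h$ with $cm\le h^{-d}\le m/(20R)$.

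Divide $m$ overfitted points into groups of size $R$ as follows. First form groups of identical points while this is possible. Then pass through the dyadic cubes, from a generation that separates distinct points up to side $h$, forming in each cube as many groups as possible from its unused points. Each cube receives at most $2^d$ groups, and at most $Rh^{-d}\le m/20$ points are left over. Let $e_J(f)$ be the uniform distance, on the group $J$, from $f$ to the polynomials. Summing over generations gives
\[
\sum_Je_J(f)^\kappa\le Ch^{\kappa\beta-d}\le Cm^{-b}\qquad(f\in\F).
\]
So for each $f\in\F$, at most $n_0=\lfloor Cm^{-b}t^{-\kappa}\rfloor$ groups have $Re_J(f)^2>t^2/10$.

Let $P_J$ be the projection in $\R^J$ onto the orthogonal complement of the polynomials and of $y$. Put $V_J=2t^2\|P_J(y\delta)\|^2$. Then $V_J\le2t^2R$ and $\E V_J\ge2t^2p(1-p)\operatorname{tr}P_J\ge0.95\,pRt^2$. The squared error of $f$ on $J$ is at least $V_J-Re_J(f)^2$, and $V_J=0$ if $J$ has no flip. The total squared error is therefore at least
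\[
\sum_JV_J-\frac{t^2}{10}\sum_i\delta_i-2t^2Rn_0 .
\]
Comparing expectations with \eqref{fit} gives $2Rn_0\ge0.3\,pm$. Since $n_0$ is an integer, $n_0\ge c\max(1,pm)$, which is the claim.
\end{proof}

\begin{proposition}\label{kerD}
Let $\F=\{c+f:|c|\le1,\ \|f\|_{\mathcal H}\le1\}$ for an arbitrary kernel, and let $t\le1$. If $\omega(m)>36t^2\max(1,pm)$, then $D_\F(t,p)\ge m$. If $D_\F(t,p)\ge m\ge32$, then $\omega(\lfloor m/32\rfloor)\ge t^2\max(1,pm)/128$.
\end{proposition}

\begin{proof}
A vector $v$ has an interpolant of squared norm at most $\|v\|^2/\lambda_{\min}$, where $\lambda_{\min}$ is the smallest eigenvalue of the Gram matrix. Since $\lceil8pm\rceil\le9\max(1,pm)$, the first claim follows from Proposition \ref{basic}(ii) with $y=1$.

Conversely, let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the Gram matrix of $m$ overfitted points, and let $k=\lfloor m/8\rfloor+1$. Let $P$ project onto the orthogonal complement of $1$, $y$ and the first $k-1$ eigenvectors. Then $\operatorname{tr}P\ge3m/4$, and $\|P(f(x_i))_i\|^2\le\lambda_k$ for $f\in\F$. The squared error in \eqref{fit} is at least $2t^2\|P(y\delta)\|^2-\lambda_k\I\{\delta\ne0\}$. Taking expectations gives $\lambda_k\min(1,pm)\ge pmt^2/4$, that is, $\lambda_k\ge t^2\max(1,pm)/4$.

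The Gram matrix dominates $\lambda_k$ times an orthogonal projection of rank $k$. By the restricted invertibility theorem of Bourgain and Tzafriri, in the form given in \cite{SS}, such a projection has a principal submatrix of order $\lfloor k/4\rfloor$ with smallest eigenvalue at least $k/(4m)\ge1/32$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{sob} and \ref{ker}]
Take $\kappa=2$ for kernels. Up to constants, $\Gamma$ is the supremum of $m/t^2$ subject to
\[
t^\kappa\max(1,pm)\le m^{-b},\qquad p=\eps t^{-1-\gamma},\qquad t_0\le t\le1,
\]
where $t_0\asymp\eps^{1/(1+\gamma)}$. At the largest admissible $m$, the equality $pm=1$ holds for $t=t_1=\eps^{1/(1+\gamma+\kappa/b)}$. The objective is a power of $t$ on $[t_0,t_1]$ and decreases on $[t_1,1]$. Hence
\[
\Gamma(\F,\psi,\eps)\asymp\max\big\{t_0^{-2-\kappa/(b+1)},\ t_1^{-2-\kappa/b}\big\}\asymp\eps^{-1/r},\qquad r=\min\Big\{\frac{1+\gamma}{2+\kappa/(b+1)},\ \frac{1+\gamma+\kappa/b}{2+\kappa/b}\Big\}.
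\]
These are the stated exponents. Multiplying the radius by a logarithmic factor $L^{\pm1}$ changes the admissible $m$ by at most a fixed power of $L$. Theorems \ref{lower} and \ref{upper} complete the proof.
\end{proof}

If the radius in Corollary \ref{sob} is large enough, the easy point can be placed inside the cube. Apply the lower bound to the restriction of the unit ball to $[0,1/3]^d$. Then replace $f$ by $\chi f+1-\chi$, where $\chi$ is smooth, equals $1$ on that subcube and vanishes at the opposite corner.

\section{Variants of the protocol}\label{protocol}

In \cite{HY} there is no easy point, each pool point has a single label, and $H$ is a VC class with at least three elements. Our bounds carry over to these conventions.

\begin{proposition}
(a) If $|H|\ge3$, Theorem \ref{lower}(a) holds, with $\ell^3$ in place of $\ell$, for learners that are accurate only when $\Pi(\{*\})=0$.

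(b) If $H$ is a VC class, Theorem \ref{upper} holds for $\F_H$ when each pool point can be labeled only once.
\end{proposition}

\begin{proof}
(a) Some two members of $H$ agree at a point $x_0$ and differ at a point $x_1$. Apply Theorem \ref{lower}(a) on the space $\{x_1\}$, with $x_0$ serving as the easy point. It shows that $t^{-2}\le C\ell N$ whenever $t\psi(t)\ge C\eps$. So there is $u\le1$ with $u\psi(u)\le C\eps$ and $u^{-2}\le C\ell N$.

Given a distribution that charges $*$, move the mass of $*$ to $x_0$. Run the learner twice, answering all requests at $x_0$ with $+1$ in one run and with $-1$ in the other. One of the runs sees a distribution on which the learner is accurate, and its output has expected excess risk at most $\eps$ for the original distribution as well. Proposition \ref{select} now gives a $C\eps$-accurate learner on all of $\mathcal P(\F_H,\psi)$ with $C\ell^2N$ labels. Apply Theorem \ref{lower}(a) to it.

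(b) We discretize the space, as in \cite{HY}. Take a finite $\tau$-net of $H$ for the distance $\Pi(h\ne h')$, and let $\mathcal A$ be the partition that it generates, with $\{*\}$ as a separate cell. Let $h\in H$ satisfy $h\eta\ge0$, and let $h'$ be its neighbour in the net. Put $\mu=\E(|\eta|\,|\,\mathcal A)$.

The function $h\mu$ belongs to $\F_H$. By Markov's inequality on each cell, it satisfies \eqref{margin} with $\tilde\psi(t)=\min\{1,2\psi(\min(2t,1))\}$. Moreover, $\Gamma(\F_H,\tilde\psi,\cdot)\le4\Gamma(\F_H,\psi,\cdot)$. Both $h\mu$ and $\E(\eta|\mathcal A)$ are within $2\tau$ of $h'\mu$ in $L_1(\Pi)$.

Perform each run of the algorithm for $\tilde\psi$, answering a request at $x$ with the label of a fresh pool point from the cell of $x$. Such a label has mean $\E(\eta|\mathcal A)(x)$. The run makes its requests among $\sum_jn_j$ i.i.d.\ points, a number that does not depend on $\tau$. So its law is within $4\tau N\sum_jn_j$, in total variation, of its law under $h\mu$.

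Replace the output of the run by its majority vote on each cell. This at most doubles the excess risk under $h'\mu$. For a classifier that is constant on cells, the excess risks under $\eta$ and $h'\mu$ differ by at most $\tau$. The new excess risk under $\eta$ is thus at most $5\tau$ plus twice the old one under $h\mu$. Take $\tau$ small. The final selection step labels each point only once and needs no change.
\end{proof}

\end{document}
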